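# The improved new intersection theorem with optimal hypotheses and optimal Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a noetherian local ring of dimension $d$ with residue field $k$, let $1\le c\le d$, and let $X$ be an arbitrary complex of $R$-modules. Suppose that $x\in H_0(X)$ has nonzero image in $H_0(k\otimes^{\mathbf L}X)$, that $\dim Rx\le d-c$, and that $\dim H_i(X)\le d-c+i$ for $0<i<c$. We prove that the Betti numbers of $X$ in degrees $0,1,2,\dots,c$ are at least
$$1,\quad c,\quad 2c-3,\quad 2c-5,\quad\dots,\quad 3,\quad 1,$$
and that $X$ has level at least $c+1$ with respect to flat modules. Over every local ring these bounds are attained simultaneously, and none of the dimension hypotheses can be relaxed by one. The main step is a lower bound on the ranks of all the maps in the canonical element theorem.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring of dimension $d$. Complexes are indexed homologically, and $\mathsf D(R)$ is the unbounded derived category. For any module $M$ and complex $X$, put
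$$\dim M=\sup\{\dim R/\mathfrak p : M_{\mathfrak p}\ne0\},\qquad \operatorname{ldim}M=\inf\{\dim Rx: x\in M\setminus\mathfrak mM\},$$
$$\sup X=\sup\{i:H_i(X)\neq0\},\qquad \beta_i(X)=\dim_kH_i(k\otimes^{\mathbf L}_RX).$$

### 1.1. Previously known results

Let $F=(0\to F_n\to\dots\to F_0\to0)$. The improved new intersection theorem (Evans–Griffith [EG], Hochster [Ho2], André [An]) concerns the case where $F$ is finite free, $H_i(F)$ has finite length for $i>0$, and $\operatorname{ldim}H_0(F)=0$. It asserts that $n\ge d$. The strongest related results I know are the following.

**Flat complexes.** Nakamura, Takahashi and Yassemi [NTY, Theorem 1.2] allow the $F_i$ to be flat, with $k\otimes F$ not exact. They prove
$$d\le \operatorname{ldim}H_0(F)+\sup(k\otimes_RF)$$
under either of two hypotheses:

- (a) $B\otimes_RF$ has homology in a single degree for some balanced big Cohen–Macaulay module $B$;
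- (b) $\operatorname{Supp}H_i(F)\subseteq\{\mathfrak m\}$ for all $i>0$.

**Torsion with respect to an ideal.** Let $F$ be finite free. Suppose that a minimal generator of $H_0(F)$ and all $H_i(F)$ with $i>0$ are $I$-power torsion. Avramov, Iyengar and Neeman [AIN, Theorem 4.2] proved $\operatorname{level}^RF\ge\operatorname{ht}I+1$. Christensen and Ferraro [CF, Theorem 2.2], extending Iyengar [Iy], proved $n\ge d-\dim R/I$. Kekkou [Ke, Theorem 3.1] strengthened both results to
$$\operatorname{level}^RF\ge d-\dim R/I+1 .$$

**When all of $H_0$ is small.** Let $F$ be finite free with $H_0(F)\neq 0$, and suppose $\dim H_i(F)\le d-c+i$ for all $i$, *including $i=0$*. Foxby's form of the new intersection theorem [Fo] gives $n\ge c$. Bruns's extension of the syzygy theorem [Br2], applied to the dual of a truncation of $F$, gives the numbers $b_i(c)$ defined below as lower bounds for the Betti numbers. He used this to bound Bass numbers; see also [BH, §§9.5–9.6]. These results were first proved for rings containing a field. Their hypothesis fails when only one generator of $H_0(F)$ is small.

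### 1.2. New results

Call $x\in H_0(X)$ *essential* if its image in $H_0(k\otimes_R^{\mathbf L}X)$ is nonzero. If $H_i(X)=0$ for $i<0$, this just means $x\notin\mathfrak mH_0(X)$. For $1\le c\le d$, consider the condition
$$\dim Rx\le d-c\qquad\text{and}\qquad \dim H_i(X)\le d-c+i\quad(1\le i\le c-1).\tag{$*_c$}$$
Put
$$b_0(c)=1,\qquad b_1(c)=c,\qquad b_i(c)=2(c-i)+1\quad(2\le i\le c).$$

We use level in the sense of [ABIM], taken with respect to flat modules. Write $\operatorname{flev}X\le1$ if $X$ is a direct summand in $\mathsf D(R)$ of a complex of flat modules with zero differential. For $n\ge 2$, write $\operatorname{flev}X\le n$ if $X$ is a summand of some $Y$ in an exact triangle $Y'\to Y\to Y''\to$ with $\operatorname{flev}Y'\le n-1$ and $\operatorname{flev}Y''\le1$. One has $\operatorname{flev}X\le\operatorname{level}^RX$. A complex of flat modules in degrees $0,\dots,n$ has $\operatorname{flev}\le n+1$.

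**Theorem A.** *Let $X$ be any complex of $R$-modules, with no boundedness or finiteness assumption. If an essential class $x\in H_0(X)$ satisfies $(*_c)$, then:*

1. *$\beta_i(X)\ge b_i(c)$ for $0\le i\le c$. In particular, $\sum_{i=0}^c\beta_i(X)\ge c^2-c+2$.*
2. *$\operatorname{flev}X\ge c+1$.*

Taking $c=d-\dim R/I$ recovers the theorems of [AIN], [CF] and [Ke] quoted above. Those theorems require all higher homology to be supported in one closed set of dimension $d-c$, whereas $(*_c)$ lets the dimension grow with the degree. The usual bound on the length of the complex follows from the single inequality $\beta_c\ge1$. As far as I know, part (1) is new even when $X$ is a finitely generated module and $c=d-\operatorname{ldim}X$.

Both the conclusions and the hypotheses are optimal over every ring.

**Theorem B.** *Let $R$ be any noetherian local ring and let $1\le c\le d$.*

1. *There is a minimal free complex $F$ in degrees $0,\dots,c$ with $\operatorname{rank}F_i=b_i(c)$ for all $i$, having an essential class that satisfies $(*_c)$. Thus all the bounds in Theorem A are attained at once.*
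2. *If any one of the $c$ upper bounds in $(*_c)$ is increased by $1$, the resulting condition is satisfied by an essential class of a finite free complex in degrees $0,\dots,c-1$. Both conclusions of Theorem A then fail.*

The main step is the next theorem. The *rank* of a map of finite free modules is the largest size of a nonzero minor.

**Theorem C.** *Let $\mathbf y=y_1,\dots,y_c$ be part of a system of parameters, with $c\geq1$, and let $K=K(\mathbf y)$ be its Koszul complex. Let $F$ be a complex of finite free modules and $f\colon K\to F$ a chain map with $H_0(k\otimes f)\ne0$. Then*
$$\operatorname{rank}(f_i\partial^K_{i+1})\ge c-i\quad(1\le i\le c-1),\qquad \operatorname{rank}f_i\ge b_i(c)\quad(0\le i\le c).$$

Hochster's canonical element theorem is the assertion $f_d\neq0$ when $c=d$ and $F$ resolves $k$. The Evans–Griffith syzygy theorem also follows (Remark 4.2).

To cover case (a) of [NTY], we prove a version with coefficients. In this version we obtain nonvanishing of the Betti numbers, but do not claim the numerical bounds.

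**Theorem D.** *Let $B$ be a balanced big Cohen–Macaulay module, $X$ any complex, and $1\le c\le d$. Suppose that $x\in H_0(X)$ is essential, that $\dim Rx\le d-c$, and that $\dim H_i(B\otimes_R^{\mathbf L}X)\le d-c+i$ for $1\le i\le c-1$. Then $\operatorname{flev}X\ge c+1$, and $\beta_i(X)\ne0$ for $0\le i\le c$.*

This gives a form of the inequality of [NTY] with no hypothesis on the higher homology.

**Corollary E.** *Suppose $H_i(X)=0$ for $i<0$ and $H_0(X)\ne\mathfrak mH_0(X)$. Let $N$ be either $R$ or a balanced big Cohen–Macaulay module. Then*
$$d\le\sup(k\otimes_R^{\mathbf L}X)+\max\Big\{\operatorname{ldim}H_0(X),\ \sup_{i\ge1}\big(\dim H_i(N\otimes_R^{\mathbf L}X)-i\big)\Big\}.$$

*Proof.* Let $t$ be the maximum, so $0\le t\le d$. If $t=d$, use $\beta_0(X)\neq0$. Otherwise apply Theorem A or D with $c=d-t$. ∎

The theorem of [NTY] is trivial when $H_0(F)=\mathfrak mH_0(F)$. Otherwise $H_0(B\otimes F)\neq0$, and the maximum above equals $\operatorname{ldim}H_0(F)$, with $N=B$ in case (a) and $N=R$ in case (b). So Corollary E contains both cases.

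## 2. Results used

Besides standard commutative and homological algebra, we use four theorems.

**(I) Big Cohen–Macaulay modules** (Hochster [Ho1], André [An]). There is an $R$-module $B$ with $B\ne\mathfrak mB$ on which every system of parameters is a regular sequence. Such a module is called balanced big Cohen–Macaulay.

**(II) Absolute integral closures** (Hochster–Huneke [HH] in characteristic $p$; Bhatt [Bh, Theorems 1.1 and 5.1] in mixed characteristic). Let $R$ be a complete local domain with $\operatorname{char}k>0$. Let $R^+$ be its integral closure in an algebraic closure of its fraction field. Then $H^j_{\mathfrak m}(R^+)=0$ for $j<\dim R$.

For a prime $\mathfrak Q$ of $R^+$, the ring $R^+/\mathfrak Q$ is an absolute integral closure of $R/(\mathfrak Q\cap R)$. Hence
$$H^j_{\mathfrak m}(R^+/\mathfrak Q)=0\quad\text{for } j\ne\dim R/(\mathfrak Q\cap R).\tag{2.1}$$

**(III) The generalized principal ideal theorem** (Eisenbud–Evans [EE]; Bruns [Br1] in general). Let $(T,\mathfrak n)$ be a noetherian local domain, $M$ a finitely generated $T$-module, and $z\in\mathfrak nM$. Then the order ideal $\{\mu(z):\mu\in\operatorname{Hom}_T(M,T)\}$ has height at most $\operatorname{rank}M$.

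**(IV) Hochster's finiteness theorem** ([Ho1]; [BH, Theorem 8.4.1]). Consider a finite system of polynomial equations over $\mathbb Z$ in unknowns $Y_1,\dots,Y_c,Z_1,\dots,Z_m$. Suppose it has a solution in a noetherian local ring containing a field, in which the $Y_j$ form a system of parameters. Then it has such a solution in a noetherian local ring of prime characteristic.

## 3. Extending a class to a Koszul complex

Fix $1\le c\le d$ and put $t=d-c$. Call a proper ideal $I$ *large* if $\dim R/I\le t$. Large ideals are closed under products and finite intersections.

**Lemma 3.1.** *Let $I$ be a large ideal.*

1. *Let $J$ be a proper ideal with $\dim R/J\le t+e$, where $e\geq 0$. There are $a_1,\dots,a_e\in I$ such that $J+(a_1,\dots,a_e)$ is large.*
2. *Let $j\ge1$, and let $M$ be any module with $\dim M\le t+j$. Every element of $\operatorname{Ext}^j_R(I,M)$ restricts to zero on some large ideal $I'\subseteq I$.*

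*Proof.* (1) Suppose $e\ge1$. The primes $\mathfrak p\supseteq J$ with $\dim R/\mathfrak p=t+e$ are finite in number, and none contains $I$. Choose $a_1\in I$ outside all of them. Then $\dim R/(J,a_1)\le t+e-1$, and we conclude by induction.

(2) We must show that $\varinjlim_{I'}\operatorname{Ext}^j_R(I',M)=0$, where $I'$ runs over the large ideals. This functor of $M$ is half exact and commutes with filtered colimits. Passing to finitely generated submodules and then to prime filtrations, we may assume $M=R/\mathfrak p$ with $\dim R/\mathfrak p\le t+j$.

Given a large ideal $I$, use (1) to choose $\mathbf a=a_1,\dots,a_j\in I$ with $\mathfrak p+(\mathbf a)$ large. The ideal $J=I\cap(\mathfrak p+(\mathbf a))$ is large, and its image in $R/\mathfrak p$ is generated by the $j$ elements $\mathbf a$. Therefore
$$\varinjlim_n\operatorname{Ext}^j_R(J^n,M)\cong H^{j+1}_J(M)=H^{j+1}_{(\mathbf a)}(M)=0 .$$
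So each element of $\operatorname{Ext}^j_R(I,M)$ vanishes on some $J^n$. ∎

**Proposition 3.2.** *If a nonzero class $x\in H_0(X)$ satisfies $(*_c)$, then there are a part $\mathbf y=y_1,\dots,y_c$ of a system of parameters and a morphism $K(\mathbf y)\to X$ in $\mathsf D(R)$ that sends $[1]$ to $x$.*

*Proof.* Replacing $X$ by its truncation $\tau_{\ge0}X$, we may assume $H_i(X)=0$ for $i<0$. View $x$ as a morphism $R\to X$. We claim that for each $0\le j\le c-1$ there is a large ideal $I$ such that the composite
$$I\to R\xrightarrow{\,x\,}X\to\tau_{\le j}X$$
is zero in $\mathsf D(R)$.

For $j=0$, take $I=\operatorname{ann}x$. Suppose $I$ works for $j-1$. By the triangle
$$\Sigma^jH_j(X)\to\tau_{\le j}X\to\tau_{\le j-1}X\to,$$
the morphism $I\to\tau_{\le j}X$ comes from an element of $\operatorname{Ext}^j_R(I,H_j(X))$. By Lemma 3.1(2), it vanishes after shrinking $I$. This proves the claim.

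Taking $j=c-1$, we see that $R\to\tau_{\le c-1}X$ factors through $R/I$ for a large ideal $I$. By Lemma 3.1(1) with $J=0$, there are $y_1,\dots,y_c\in I$ with $\dim R/(\mathbf y)\le d-c$. They are part of a system of parameters, and we obtain
$$K(\mathbf y)\to R/I\to\tau_{\le c-1}X .$$
The obstruction to lifting this morphism to $X$ lies in $\operatorname{Hom}_{\mathsf D(R)}(K(\mathbf y),\Sigma\tau_{\ge c}X)$. This group is zero, because the source is a finite free complex in degrees $\le c$ and the target lies in degrees $\ge c+1$. Any lift sends $[1]$ to $x$, since $H_0(X)=H_0(\tau_{\le c-1}X)$. ∎

## 4. Proof of Theorem C

**Lemma 4.1.** *Let $\mathbf y=y_1,\dots,y_c$ be part of a system of parameters. Let $L$ be a complex of free modules of arbitrary ranks, and let $f\colon K(\mathbf y)\to L$ be a chain map with $H_0(k\otimes f)\ne0$. Then there exist:*

- *a local homomorphism $R\to R'$ to a complete local domain with the same residue field $k$, in which $\mathbf y$ is a system of parameters;*
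- *a chain map $g\colon R'\otimes L\to P$, where $P$ is the minimal $R'$-free resolution of $k$, such that $H_0(g\circ(R'\otimes f))\neq0$.*

*Proof.* Extend $\mathbf y$ to a system of parameters $y_1,\dots,y_d$. Take $R'=\widehat R/\mathfrak q$, where $\mathfrak q$ is a prime containing $y_{c+1},\dots,y_d$ with $\dim\widehat R/\mathfrak q=c$.

Choose a linear form on $k\otimes L_0$ that kills the boundaries and takes the value $1$ on $f(1)$. Lift it to $g_0\colon R'\otimes L_0\to P_0=R'$. Since the $L_j$ are free and $P$ is a resolution, $g_0$ extends degree by degree to a chain map, with $g_j=0$ for $j<0$. ∎

### Step 1: Reductions

Ranks do not increase under base change or composition. By Lemma 4.1 we may therefore assume, without changing the residue field, that:

> $R$ is a complete local domain of dimension $c$, the complex $F=P$ is the minimal free resolution of $k$, and $H_0(f)\ne0$.

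Then $f_0$ is a unit, and after rescaling $f_0=1$. Put $r_i=\operatorname{rank}(f_i\partial^K_{i+1})$, so that $r_0=1$ and $r_c=0$. It suffices to prove
$$r_i\ge c-i\qquad(1\le i\le c-1).\tag{4.1}$$
Indeed, $\partial_i^P$ maps $\operatorname{im}f_i$ onto $\operatorname{im}(f_{i-1}\partial^K_i)$, and it kills the submodule $\operatorname{im}(f_i\partial^K_{i+1})$. Since $R$ is a domain, this gives
$$\operatorname{rank}f_i\ge r_{i-1}+r_i\qquad(1\le i\le c).$$
By (4.1), the right side is at least $c$ for $i=1$, and at least $2(c-i)+1$ for $i\ge2$.

### Step 2: Proof of (4.1) when $\operatorname{char}k>0$

As in the proofs of the syzygy theorem in [EG] and [Br2], we compare the height of an order ideal with a rank. Here the order ideal is constructed from a socle element in the local cohomology of an $i$-dimensional quotient of $R^+$.

Fix $1\le i\le c-1$. Choose a prime $\mathfrak P$ of $R^+$ with $\dim R/(\mathfrak P\cap R)=i$, and put
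$$A=R^+/\mathfrak P,\qquad H=H^i_{\mathfrak m}(A).$$
By (2.1), $\mathbf R\Gamma_{\mathfrak m}(\Sigma^iA)\simeq H$. Moreover $H\ne0$. Otherwise $k\otimes^{\mathbf L}A\simeq k\otimes^{\mathbf L}\mathbf R\Gamma_{\mathfrak m}A$ would vanish, whereas $A\ne\mathfrak mA$ by lying over.

Since $H$ is a nonzero $\mathfrak m$-power torsion module, there is an embedding $k\hookrightarrow H$. Let $\psi$ be the composite
$$P\simeq k\hookrightarrow H\simeq\mathbf R\Gamma_{\mathfrak m}(\Sigma^iA)\to\Sigma^iA$$
in $\mathsf D(R)$. The complexes $K$ and $P$ have homology of finite length, so $H^0_{\mathfrak m}(K)=R/(\mathbf y)$ and $H^0_{\mathfrak m}(P)=k$. Consequently
$$H^0_{\mathfrak m}(\psi f)\colon\ R/(\mathbf y)\twoheadrightarrow k\hookrightarrow H^i_{\mathfrak m}(A)\quad\text{is nonzero.}\tag{4.2}$$

Represent $\psi$ by a chain map, that is, by an $R$-linear map $P_i\to A$ that kills $\partial P_{i+1}$. Lift it to $\varphi\colon P_i\to R^+$. Then
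$$\varphi(\partial P_{i+1})\subseteq\mathfrak P .\tag{4.3}$$
Let $S\subseteq R^+$ be the normalization of $R[\varphi(P_i)]$. Since $R$ is a complete local domain, $S$ is finite over $R$ and is a complete normal local domain of dimension $c$. Put $\mathfrak p=\mathfrak P\cap S$. Then $\dim S/\mathfrak p=i$, so $\operatorname{ht}\mathfrak p=c-i$.

Let $J$ be the ideal of $S$ generated by $\varphi f_i\partial^K_{i+1}(K_{i+1})$. Since $f_i\partial_{i+1}^K=\partial^P_{i+1}f_{i+1}$, (4.3) gives $J\subseteq\mathfrak p$.

**Claim 1.** *The prime $\mathfrak p$ is minimal over $J$.*

Suppose that $J\subseteq\mathfrak q\subsetneq\mathfrak p$ for a prime $\mathfrak q$. Since $S$ is normal, going down gives a prime $\mathfrak Q\subseteq\mathfrak P$ of $R^+$ lying over $\mathfrak q$. Put $A'=R^+/\mathfrak Q$.

Because $J\subseteq\mathfrak Q$, the map $\varphi f_i\colon K_i\to A'$ defines a chain map $K\to\Sigma^iA'$. Its composite with $\Sigma^iA'\to\Sigma^iA$ is $\psi f$. Hence $H^0_{\mathfrak m}(\psi f)$ factors through $H^i_{\mathfrak m}(A')$. But
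$$\dim R/(\mathfrak Q\cap R)=\dim S/\mathfrak q>i,$$
so $H^i_{\mathfrak m}(A')=0$ by (2.1). This contradicts (4.2) and proves Claim 1.

Now put $T=S_{\mathfrak p}$ and $\mathfrak n=\mathfrak pT$.

**Claim 2.** *One has $\operatorname{ht}JT\le r_i$.*

Since $i\ge1$, we have $\mathfrak p\cap R\ne\mathfrak m$. Thus $P_{\mathfrak p\cap R}$ is split exact, and so is $T\otimes_RP$. In particular,
$$W=\operatorname{im}(T\otimes\partial^P_{i+1})$$
is a finite free $T$-module. Extend $\varphi$ to a $T$-linear map $T\otimes P_i\to T$. By (4.3), $\varphi(W)\subseteq\mathfrak n$. As $W$ is free, this means
$$\varphi|_W\in\mathfrak n\operatorname{Hom}_T(W,T).$$

The module $N=\operatorname{im}(T\otimes f_i\partial^K_{i+1})$ is a submodule of $W$ of rank $r_i$. Put $M=\operatorname{Hom}_T(N,T)$, which also has rank $r_i$. Restricting from $W$ to $N$ shows that $\varphi|_N\in\mathfrak nM$. Evaluation at elements of $N$ shows that the order ideal of $\varphi|_N$ contains $\varphi(N)=JT$. Claim 2 now follows from (III).

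By Claim 1, $JT$ is $\mathfrak n$-primary. Therefore $c-i=\operatorname{ht}JT\le r_i$, which is (4.1). Together with Step 1, this proves Theorem C for all local rings of positive residue characteristic.

### Step 3: Proof of (4.1) when $\operatorname{char}k=0$

Now $R$ contains $\mathbb Q$. Suppose that $r_i<c-i$ for some $1\le i\le c-1$. Choose $e\geq1$ with $\mathfrak m^e\subseteq(\mathbf y)$.

Introduce unknowns $Y_1,\dots,Y_c$ and $Z_{uv}$. For $1\le j\le c$, introduce matrices of unknowns $D_j$ and $\Phi_j$ of the same sizes as $\partial^P_j$ and $f_j$. Put $\Phi_0=1$, and write $\partial_j(Y)$ for the Koszul matrices. Consider these equations over $\mathbb Z$:

- $D_jD_{j+1}=0$ for $1\le j<c$;
- $D_j\Phi_j=\Phi_{j-1}\partial_j(Y)$ for $1\le j\le c$;
- $\big((D_1)_u\big)^e=\sum_vZ_{uv}Y_v$ for each entry $(D_1)_u$ of the row $D_1$;
- all minors of size $c-i$ of $\Phi_i\partial_{i+1}(Y)$ are zero.

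They have a solution in $R$ with $Y=\mathbf y$. By (IV), they have a solution in a local ring $(R',\mathfrak m',k')$ of prime characteristic in which $Y$ is a system of parameters $\mathbf y'$.

The first two families of equations give a finite free complex $F'$ with $F'_0=R'$ and a chain map $f'\colon K(\mathbf y')\to F'$ with $f_0'=1$. The third family puts the entries of $\partial_1^{F'}$ in $\mathfrak m'$, so $H_0(k'\otimes f')\ne0$. The fourth says that $\operatorname{rank}(f'_i\partial_{i+1})<c-i$. This contradicts the case already proved. ∎

**Remark 4.2.** Let $F$ be a complex of finite free modules with an essential class satisfying $(*_c)$. Since $f_i\partial^K_{i+1}=\partial^F_{i+1}f_{i+1}$, Proposition 3.2 and Theorem C give
$$\operatorname{rank}\partial^F_{i+1}\ge c-i\qquad(1\le i\le c-1).$$
This contains the syzygy theorem. Let $G$ be the minimal free resolution of a finitely generated module $M$ of projective dimension $c$, and put $F_i=\operatorname{Hom}(G_{c-i},R)$. By the Auslander–Buchsbaum formula, $H_i(F)=\operatorname{Ext}_R^{c-i}(M,R)$ vanishes at all primes of height less than $c-i$. So $(*_c)$ holds for every minimal generator of $H_0(F)$. We obtain $\operatorname{rank}\partial_j^G\ge j$ for $1\le j<c$.

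## 5. Proof of Theorem A(1)

Let $L$ be a semifree resolution of $X$. It is a complex of free modules with $\beta_i(X)=\dim_kH_i(k\otimes L)$. Proposition 3.2 gives a chain map $f\colon K=K(\mathbf y)\to L$, and $H_0(k\otimes f)\ne0$ because $x$ is essential.

The base change in Lemma 4.1 does not alter $k\otimes L$. So we may assume that $R$ is complete and that there is a chain map $g\colon L\to P$ to the minimal resolution of $k$ with $H_0(gf)\ne0$. We will change $gf$ by a homotopy so that its $i$th component factors through $R^{\beta_i(X)}$ whenever $\beta_i(X)$ is finite.

Choose vector space decompositions
$$k\otimes L_j=\overline U_j\oplus\overline V_j\oplus\partial\overline V_{j+1},$$
where $\partial\overline V_{j+1}$ is the space of boundaries and $\overline U_j\oplus\partial\overline V_{j+1}$ is the space of cycles. Lifting bases gives free modules $U_j$ and $V_j$ with maps to $L_j$. Note that $\operatorname{rank}U_j=\beta_j(X)$.

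Let $C$ be the contractible complex with $C_j=V_j\oplus V_{j+1}$ and $\partial(v,v')=(0,v)$. The formula $(v,v')\mapsto v+\partial v'$ defines a chain map $C\to L$.

The map $U_j\oplus C_j\to L_j$ is a map of free modules that is bijective modulo $\mathfrak m$. It is therefore bijective modulo every power of $\mathfrak m$, and hence on $\mathfrak m$-adic completions. We obtain a degreewise split exact sequence of complexes
$$0\to\widehat C\to\widehat L\xrightarrow{\ \pi\ }G\to0,\qquad G_j\cong\widehat U_j .$$
Since $\widehat C$ is contractible, $\pi$ has a homotopy inverse $\sigma$.

The terms of $K$ and $P$ are complete. Thus
$$h=\widehat g\,\sigma\,\pi\,\widehat f\colon K\to P$$
is defined and is homotopic to $gf$. In particular, $H_0(k\otimes h)\neq0$.

Let $0\le i\le c$. If $\beta_i(X)$ is infinite, there is nothing to prove. Otherwise $h_i$ factors through $G_i\cong R^{\beta_i(X)}$, and Theorem C gives
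$$\beta_i(X)\ge\operatorname{rank}h_i\ge b_i(c).$$
Finally, $\sum_ib_i(c)=1+c+(c-1)^2=c^2-c+2$. ∎

## 6. Proofs of Theorem A(2) and Theorem D

The argument for levels adapts the ghost-map argument of [AIN] to flat modules. In this section all tensor products are derived.

For Theorem A(2), choose $B$ by (I). For Theorem D, use the given $B$. Choose $b\in B$ and an $R$-linear map $\varepsilon\colon B\to k$ with $\varepsilon(b)=1$. Let $z\in H_0(B\otimes X)$ be the image of $x$ under $R\to B$, $1\mapsto b$. Then $\varepsilon$ sends $z$ to the nonzero image $\bar x$ of $x$ in $H_0(k\otimes X)$. So $z\neq0$, and clearly $\dim Rz\le\dim Rx$.

Apply Proposition 3.2 to $(X,x)$ for Theorem A(2), and to $(B\otimes X,z)$ for Theorem D. In both cases we obtain a morphism $K(\mathbf y)\to B\otimes X$ sending $[1]$ to $z$.

For $0\le j\le c$, put
$$E^j=\operatorname{Hom}_R(K(y_1,\dots,y_j),B)\simeq\Sigma^{-j}B/(y_1,\dots,y_j)B .$$
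Each of the restriction maps $E^c\to E^{c-1}\to\dots\to E^0=B$ is zero on homology, for degree reasons. On the other hand, $E^c\otimes X\simeq\mathbf R\!\operatorname{Hom}_R(K(\mathbf y),B\otimes X)$, so
$$z\in\operatorname{im}\big(H_0(E^c\otimes X)\to H_0(E^0\otimes X)\big).\tag{6.1}$$

**Level.** We show by induction on $n\geq 1$ that if $\operatorname{flev}Y\le n$, then
$$H(E^{j+n}\otimes Y)\to H(E^j\otimes Y)\quad\text{is zero for }0\le j\le c-n .$$
This property passes to direct summands. If $Y$ is a complex of flat modules with zero differential, then $H(E^j\otimes Y)=H(E^j)\otimes Y$. This settles $n=1$.

Now let $Y'\to Y\to Y''\to$ be a triangle with $\operatorname{flev}Y'\le n-1$ and $\operatorname{flev}Y''\le1$. Take a class in $H(E^{j+n}\otimes Y)$. Its image in $H(E^{j+n-1}\otimes Y)$ maps to zero in $H(E^{j+n-1}\otimes Y'')$, so it comes from $H(E^{j+n-1}\otimes Y')$. By induction, it vanishes in $H(E^j\otimes Y)$.

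If $\operatorname{flev}X\le c$, then (6.1) would force $z=0$. Hence $\operatorname{flev}X\ge c+1$.

**Betti numbers.** Extend $\mathbf y$ to a system of parameters $y_1,\dots,y_d$, and put $\overline B=B/(y_1,\dots,y_d)B$. Fix $0\le j\le c$ and let $K'=K(y_{j+1},\dots,y_d)$.

The surjection $R\to k$ factors through $K'$. Hence the composite $E^j\to B\xrightarrow{\varepsilon}k$ factors through
$$E^j\otimes K'\simeq\Sigma^{-j}\overline B .$$
By (6.1), the nonzero class $\bar x$ comes from $H_0(E^j\otimes X)$. Therefore $H_j(\overline B\otimes X)\ne0$.

A power of $\mathfrak m$ kills $\overline B$, so $\overline B$ has a finite filtration whose quotients are $k$-vector spaces. It follows that $H_j(k\otimes X)\neq0$. ∎

## 7. Proof of Theorem B

We need a standard general position argument of Forster–Swan type. Write $\mu_{\mathfrak p}(M)=\dim_{k(\mathfrak p)}(k(\mathfrak p)\otimes M)$.

**Lemma 7.1.** *Let $0\le h<d$. Let $M$ be a finitely generated module with $\mu_{\mathfrak p}(M)\le r$ for all primes of height at most $h$. Then there are $r+h$ elements of $\mathfrak mM$ that generate $M_{\mathfrak p}$ for all such primes.*

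*Proof.* Only primes of height at most $h$ are considered. They differ from $\mathfrak m$, so $M'=\mathfrak mM$ has the same localizations as $M$ at these primes. We choose $m_1,m_2,\ldots\in M'$ so that $M_s=M'/(m_1,\dots,m_s)$ satisfies
$$\mu_{\mathfrak p}(M_s)\le\max\{0,\ r+\operatorname{ht}\mathfrak p-s\}.\tag{7.1}$$
This holds for $s=0$, and the case $s=r+h$ proves the lemma.

Assume (7.1) for $s$. Call $\mathfrak p$ critical if $\mu_{\mathfrak p}(M_s)=r+\operatorname{ht}\mathfrak p-s>0$. For critical $\mathfrak p$ and $\mathfrak q\subsetneq\mathfrak p$, (7.1) gives $\mu_{\mathfrak q}(M_s)<\mu_{\mathfrak p}(M_s)$. So $\mathfrak p$ is minimal over a Fitting ideal of $M_s$. There are thus finitely many critical primes. List them as $\mathfrak p_1,\dots,\mathfrak p_n$ in order of nonincreasing height.

It suffices to find $m_{s+1}$ with nonzero image in every $k(\mathfrak p_l)\otimes M_s$. Suppose $m$ has nonzero image at $\mathfrak p_1,\dots,\mathfrak p_{l-1}$ and zero image at $\mathfrak p_l$. Choose $m'\in M'$ with nonzero image at $\mathfrak p_l$, and choose $a\in(\mathfrak p_1\cdots\mathfrak p_{l-1})\setminus\mathfrak p_l$. Then $m+am'$ has nonzero image at $\mathfrak p_1,\dots,\mathfrak p_l$. Induction on $l$ finishes the proof. ∎

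*Proof of Theorem B(1).* Put $F_0=Z_0=R$ and $\rho_0=1$, and put $\rho_i=c-i$ for $i\ge1$. Let $0\le i\le c-1$. Suppose $F$ has been constructed through degree $i$, and that $Z_i=\ker\partial_i$ is free of rank $\rho_i$ at all primes of height at most $c-i-1$.

Lemma 7.1 gives a map
$$\partial_{i+1}\colon F_{i+1}=R^{\rho_i+c-i-1}\to\mathfrak mZ_i\subseteq F_i$$
that surjects onto $Z_i$ at those primes. At each of them, $H_i(F)$ vanishes and $Z_{i+1}$ is free of rank $c-i-1=\rho_{i+1}$. So the construction continues through degree $c$.

The resulting complex is minimal, and $\operatorname{rank}F_{i+1}=\rho_i+c-i-1=b_{i+1}(c)$. For $0\le i\le c-1$, every prime in $\operatorname{Supp}H_i(F)$ has height at least $c-i$. Hence $\dim H_i(F)\le d-c+i$. The class of $1\in F_0$ is therefore essential and satisfies $(*_c)$. ∎

*Proof of Theorem B(2).* Suppose the bound in degree $j$ is relaxed, where $0\le j\le c-1$ and $j=0$ refers to the bound on $\dim Rx$. Let $P$ be the minimal free resolution of $k$, and let $y_1,\dots,y_d$ be a system of parameters. Put
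$$F=(0\to P_j\to\dots\to P_0\to0)\otimes_RK(y_1,\dots,y_{c-1-j}).$$
This is a minimal finite free complex in degrees $0,\dots,c-1$, and $x=[1]$ is essential.

At a nonmaximal prime, the first factor has homology only in degree $j$. So $H_i(F)$ has finite length for $i<j$, and the bounds of $(*_c)$ hold in these degrees.

All homology of $F$ is killed by $y_1,\dots,y_{c-1-j}$, so $\dim H_i(F)\le d-c+j+1$ for every $i$. This gives the relaxed bound in degree $j$ and the bounds of $(*_c)$ in degrees $i>j$. ∎
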